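\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Klein--Gordon Rigidity from Intrinsic Periodicity and Finite Signal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scalar field with an intrinsic rest frequency $\omega_0$ obeys the Klein--Gordon equation if its equation of motion is taken to be local, linear, Lorentz invariant and minimal. This work assumes no equation of motion. It requires only a finite signal speed $c$ and a rest frequency isolated by a spectral gap. Under these conditions we determine all possible dispersion laws. Along each direction, and throughout the frequency--momentum region spanned by the gap, they correspond one-to-one to probability measures on $[-1,1]$. The defect $1-\hbar\omega_0/mc^2$, where $m$ is the inertial mass, is proportional to the variance of the measure. It is therefore never negative, and the single equality $mc^2=\hbar\omega_0$ forces the exact Klein--Gordon law and places both sheets of the mass shell in the spectrum. For a nonzero defect we obtain optimal two-sided bounds on the departure from that law. The results apply to interacting fields without approximation, and a modified inequality holds on lattices obeying a Lieb--Robinson bound.
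\end{abstract}

\maketitle

\section{Introduction}

The usual route to the Klein--Gordon equation starts from Lorentz invariance. That symmetry fixes the dispersion law, and it ensures that the rest frequency of an excitation and its resistance to acceleration are governed by the same constant. Without the symmetry these are separate quantities, and the dispersion law appears to be a free function.

De Broglie approached the problem from the other end, by attributing an internal periodic process to every particle~\cite{debroglie}. Puddu has recently developed this viewpoint~\cite{pudduK,puddu}. In Ref.~\cite{puddu} the phase is postulated to advance as $d\Phi=-\omega_0\,d\tau$, and the Klein--Gordon equation is selected as the minimal local, linear, Lorentz-invariant equation with that property. These requirements fix the operator $\Box+\lambda^2$, and periodicity supplies the constant $\lambda$. The question remains of how much periodicity determines when they are withdrawn.

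Causality is known to constrain dispersion laws. Borchers and Buchholz~\cite{bb}, and Bros and Epstein~\cite{be}, deduced Lorentz-invariant spectra from microcausality and positivity of the energy in every Lorentz frame, a hypothesis that involves all momenta. More recent investigations start from the inequality $\Imag\omega\le c|\Imag k|$ obeyed by poles of the retarded function~\cite{heller,clsz}. Creminelli, Mancini and McBlain~\cite{cmm}, and Pajer and Salehian~\cite{ps}, have obtained from it sharp bounds on the Taylor coefficients of a nondissipative branch, in units of the radius of a disk on which the branch is assumed analytic and causal.

The present work starts instead from the spectrum near zero momentum. We show that an isolated rest frequency and a finite signal speed force the dispersion law into an explicit integral form, and that every law of this form is produced by a causal wave equation. It follows that
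\begin{equation}
\frac{\hbar\omega_0}{mc^2}\le 1,
\qquad\text{with equality if and only if}\qquad
\omega^2=\omega_0^2+c^2k^2 .
\label{eq:headline}
\end{equation}
The mass--frequency relation, which concerns only the order $k^2$, thus determines all higher orders. No linearity, Lorentz invariance, isotropy, weak coupling or positivity of the spectral weight is used.

Section~II defines the rest frequency and the inertial mass. Section~III states and derives the classification. Section~IV obtains Eq.~(\ref{eq:headline}) and the field equation. Section~V gives the optimal bounds away from equality, and Sec.~VI treats lattices. Section~VII discusses the assumptions and earlier work, and Sec.~VIII concludes.

\section{Intrinsic Periodicity and Inertial Mass}

\subsection{Response function and spectrum}

Let us describe a homogeneous, stationary system by a response function $C(t,\mathbf x)$. For a quantum field, interacting or not, this is the expectation value of the commutator or anticommutator of $\mathcal O(t,\mathbf x)$ with $\mathcal O^\dagger(0,\mathbf 0)$, where $\mathcal O$ is localized in a bounded region. For a linear wave equation it is a matrix element of the propagator.

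We fix a unit vector $\mathbf n$ and write $C(t,k)$ for the spatial Fourier transform at $\mathbf k=k\mathbf n$, with $k$ of either sign. The spectral distribution $\rho$ is defined by
\begin{equation}
C(t,k)=\int e^{-i\omega t}\rho(\omega,k)\,d\omega ,
\end{equation}
and its support in the $(\omega,k)$ plane is called the spectrum. A stable excitation appears in it as a sharp band $\omega=\Omega(k)$.

\subsection{Rest frequency and mass defect}

The intrinsic frequency is $\omega_0=\Omega(0)$. Multiplying $C$ by a phase $e^{iVt}$ shifts all frequencies without affecting causality, so $\omega_0$ has meaning only relative to the rest of the spectrum. We shall require the interval $(-\omega_0,\omega_0)$ to be empty at $k=0$. This holds when $\hbar\omega_0$ is the lowest excitation energy above a gapped ground state. Any band that is isolated at $k=0$ can be brought to this form by a shift.

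When $\Omega'(0)=0$, the excitation with $k=0$ is at rest. Its inertial mass is then defined by the Schr\"odinger limit, $\Omega=\omega_0+\hbar k^2/2m+\cdots$. We compare the two quantities through the defect
\begin{equation}
\epsilon=1-\frac{\hbar\omega_0}{mc^2}=1-\frac{\omega_0\,\Omega''(0)}{c^2}.
\label{eq:defect}
\end{equation}
From now on $\hbar=c=1$, except where these constants are displayed.

\section{Causal Dynamics from Intrinsic Periodicity}

\subsection{Guiding principles and main result}

We impose two conditions.
\begin{enumerate}
\item \emph{Finite signal speed}: $C(t,k)$ is continuous, is entire in $k$, and satisfies
\begin{equation}
|C(t,k)|\le K(k)\,(1+|t|)^N e^{|t|\,|\Imag k|}
\label{eq:causal}
\end{equation}
for some integer $N\ge0$ and some locally bounded function $K$.
\item \emph{Isolated intrinsic frequency}: there are constants $0<\omega_0<\omega_1<\infty$ and $k_0>0$ such that, for every real $|k|<k_0$,
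\begin{equation}
\rho(\omega,k)=Z(k)\,\delta\big(\omega-\Omega(k)\big)
\qquad\text{on}\qquad -\omega_0+|k|<\omega<\omega_1-|k| .
\label{eq:isolated}
\end{equation}
Here $\Omega$ is real and continuous, $\Omega(0)=\omega_0$, and $Z(0)\ne0$.
\end{enumerate}
The first condition holds whenever $C(t,\mathbf x)$ is continuous, polynomially bounded, and zero for $|\mathbf x|>|t|+R$ with $R$ fixed. In the second, $\omega_1$ marks the next excitation or threshold, or any lower frequency above $\omega_0$. The constant $k_0$ may be arbitrarily small.

The interval $(-\omega_0,\omega_1)$ spans the diamond
\begin{equation}
\mathcal D=\{(\omega,k)\in\mathbb R^2:\ -\omega_0<\omega\pm k<\omega_1\}.
\end{equation}
For $v\in[-1,1]$, define
\begin{equation}
Q_v(\omega,k)=(\omega_1-\omega)(\omega+\omega_0)+k^2+(\omega_1+\omega_0)\,vk .
\end{equation}
This is positive in $\mathcal D$, because it is affine in $v$ and $Q_{\pm1}=(\omega_1-\omega\pm k)(\omega+\omega_0\pm k)$.

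\medskip
\noindent\textbf{Main result.} \emph{Under conditions 1 and 2 there is a unique probability measure $\nu$ on $[-1,1]$ such that the spectrum inside $\mathcal D$ is exactly the curve}
\begin{equation}
\int_{-1}^{1}\frac{\omega^2-k^2-\omega_0^2-2\omega_0vk}{Q_v(\omega,k)}\,d\nu(v)=0 .
\label{eq:main}
\end{equation}
\emph{This curve is the graph of a real-analytic function extending $\Omega(k)$. Conversely, every probability measure on $[-1,1]$ arises from a unitary linear wave equation satisfying conditions 1 and 2.}
\medskip

The derivation has four steps. We identify the band as a pole, continue that pole to a large complex domain, read off the measure, and construct the converse.

\subsection{The band as a pole}

Consider the retarded and advanced functions
\begin{equation}
G^+(\omega,k)=i\int_0^\infty e^{i\omega t}C(t,k)\,dt,\qquad
G^-(\omega,k)=-i\int_{-\infty}^0 e^{i\omega t}C(t,k)\,dt .
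\end{equation}
By Eq.~(\ref{eq:causal}) they are holomorphic in the tubes $T^\pm=\{\pm\Imag\omega>|\Imag k|\}$. On bounded subsets of the tubes,
\begin{equation}
|G^\pm|\le \text{const}\,\big(|\Imag\omega|-|\Imag k|\big)^{-N-1}.
\label{eq:tempered}
\end{equation}
Their boundary values differ by $2\pi i\rho$.

We use the edge-of-the-wedge theorem~\cite{sw}: if two functions holomorphic in opposite tubes have equal distributional boundary values on an open real set, they have a common holomorphic continuation to a complex neighborhood of that set. Thus $G^+$ and $G^-$ join into one function $G$ near every real point outside the spectrum.

Let $\Gamma$ be a small circle around $\omega_0$. Every point of $\Gamma\times\{0\}$ lies in a tube or is a real point outside the spectrum. Hence $G$ is holomorphic near $\Gamma$ for all small complex $k$. For small real $k$, Eq.~(\ref{eq:isolated}) shows that $G-Z/(\Omega-\omega)$ has no jump across the real axis inside $\Gamma$, so it is holomorphic there. Therefore
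\begin{equation}
Z=-\oint_\Gamma\frac{d\omega}{2\pi i}\,G,\qquad
Z\Omega=-\oint_\Gamma\frac{d\omega}{2\pi i}\,\omega G,\qquad
G=\frac{Z(k)}{\Omega(k)-\omega}+\oint_\Gamma\frac{d\omega'}{2\pi i}\,\frac{G(\omega',k)}{\omega'-\omega}.
\label{eq:localpole}
\end{equation}
Since $Z(0)\neq0$, the first two formulas extend $Z$ and $\Omega$ holomorphically near $k=0$. The third then extends by the identity theorem. Near $(\omega_0,0)$, the function $G$ is thus meromorphic with a simple pole on the band.

\subsection{Continuation across the diamond}
\label{sec:continuation}

The M\"obius map
\begin{equation}
\chi(z)=a\,\frac{z+\omega_0}{\omega_1-z},\qquad a=\frac{\omega_1-\omega_0}{2\omega_0},
\end{equation}
preserves the upper half-plane and sends $-\omega_0,\omega_0,\omega_1$ to $0,1,\infty$. Introduce coordinates $(p,q)$ by
\begin{equation}
X=\chi(\omega+k)=e^{p+q},\qquad Y=\chi(\omega-k)=e^{p-q}.
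\label{eq:pq}
\end{equation}
Real $(p,q)$ cover $\mathcal D$ once, and the origin corresponds to $(\omega_0,0)$. The lines of constant $q$ are arcs joining the two tips of the diamond. These are the curves used in proofs of the double-cone theorem~\cite{borchers,be}.

Let $S$ be the strip $|\Imag z|<\pi/2$. The convex sets
\begin{equation}
W^\pm=\{(p,q):\ |\Imag q|<\pm\Imag p\le\pi/2\}
\end{equation}
are mapped into $T^\pm$, since $\pm\Imag X>0$ and $\pm\Imag Y>0$ on them. For $q$ in a compact subset of $S$, the corresponding $(\omega,k)$ remain bounded. Using
\begin{equation}
\Imag\chi^{-1}(X)=\frac{a(\omega_1+\omega_0)\,\Imag X}{|X+a|^2},
\end{equation}
the estimate~(\ref{eq:tempered}) becomes, for such $q$,
\begin{equation}
|G|\le\text{const}\;e^{(N+1)|\Real p|}\,\big(|\Imag p|-|\Imag q|\big)^{-N-1}
\qquad\text{on }W^\pm .
\label{eq:growth}
\end{equation}

The key observation is that the two edges $\Imag p=\pm\pi/2$ stay inside the tubes for \emph{every} $q\in S$. Set $F=e^{-p^2}G$ and integrate over the positively oriented boundary of the strip:
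\begin{equation}
M_j(q)=\int_{\partial S}\frac{dp}{2\pi i}\,p^jF(p,q)\quad(j=0,1),\qquad
E(p,q)=\int_{\partial S}\frac{dp'}{2\pi i}\,\frac{F(p',q)}{p'-p}.
\end{equation}
The Gaussian factor dominates the growth in Eq.~(\ref{eq:growth}). Hence $M_0$ and $M_1$ are holomorphic on $S$, and $E$ is holomorphic on $S\times S$.

We first evaluate these integrals for small real $q$. Along the whole real $p$ axis one has $|k|\le(\omega_1+\omega_0)|q|/4$, so condition~2 applies, and the arc can meet the spectrum only near $p=0$. At the origin $\partial_p[\omega-\Omega(k)]>0$. The arc therefore crosses the band exactly once, at a real point $p=P(q)$ with $P(0)=0$. Consequently $F(\cdot,q)$ is meromorphic in $S$, with one simple pole of nonzero residue.

To close the contour, let $p_0$ be real with $|p_0|$ large. On the circle $|p-p_0|=1$ we have $|(p-p_0)^2-1|=2|\Imag p|$. By Eq.~(\ref{eq:growth}), the function $[(p-p_0)^2-1]^{N+1}G$ is $O(e^{(N+1)|p_0|})$ on this circle, and by the maximum principle also inside it. Together with Eq.~(\ref{eq:growth}), this gives $G=O(e^{(N+1)|p_0|})$ on the whole segment $\Real p=p_0$ of the strip. The vertical sides of a long rectangle thus contribute nothing in the limit.

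The residue theorem now gives $M_0\ne0$, $M_1=PM_0$ and $F=E+M_0/(p-P)$. Equivalently,
\begin{equation}
(M_0\,p-M_1)(F-E)=M_0^2 .
\label{eq:identity}
\end{equation}
Both sides are holomorphic in the interiors of $W^\pm$, and they agree for small real $q$. The identity therefore holds throughout these interiors.

Define $P=M_1/M_0$ on $S_0=\{q\in S: M_0(q)\ne0\}$. This set is connected, because the zeros of $M_0$ are isolated. Equation~(\ref{eq:identity}) excludes $|\Imag q|<|\Imag P(q)|<\pi/2$, since its left side would then vanish at $p=P(q)$. Hence $S_0$ is the disjoint union of the relatively closed sets $\{|\Imag P|\le|\Imag q|\}$ and $\{|\Imag P|\ge\pi/2\}$. The first contains $q=0$, so it is all of $S_0$.

A meromorphic function with bounded imaginary part has no poles. We conclude that $P$ is holomorphic on the entire strip and that
\begin{equation}
|\Imag P(q)|\le|\Imag q|,\qquad
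e^{-p^2}G=E(p,q)+\frac{M_0(q)}{p-P(q)} .
\label{eq:global}
\end{equation}
The second formula continues both $G^+$ and $G^-$ meromorphically to $S\times S$.

At real points with $p\ne P(q)$ this continuation is regular, so $\rho$ vanishes. Points with $p=P(q)$ and $M_0(q)\neq0$ are poles, so they belong to the spectrum. As the spectrum is closed, its part inside $\mathcal D$ is exactly the curve $p=P(q)$. Finally, Eq.~(\ref{eq:global}) gives $|P'|\le1$ on the real axis, which by Eq.~(\ref{eq:pq}) implies $dk/dq>0$ along the curve. The curve is therefore the graph of a real-analytic function, which we continue to call $\Omega(k)$.

\subsection{Integral representation}

Put $u=e^{2q}$ and $f(u)=e^{q-P(q)}$. Then $f$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, positive on $(0,\infty)$, and satisfies $f(1)=1$. For $\Imag u>0$, Eq.~(\ref{eq:global}) gives $0\le\arg f\le\arg u$, so $\Imag f\ge0$.

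By the Nevanlinna--L\"owner representation~\cite{ka,ssv}, a function with these properties equals the average of $(1+\lambda)u/(u+\lambda)$ over a unique probability measure on $\lambda\in[0,\infty]$. Writing $\lambda=(1-v)/(1+v)$, we obtain
\begin{equation}
f(u)=\int_{-1}^1\frac{2u}{(1+v)u+1-v}\,d\nu(v).
\end{equation}
The equation $p=P(q)$ is the same as $Yf(X/Y)=1$, that is,
\begin{equation}
\int_{-1}^1\left(\frac{1-v}{2X}+\frac{1+v}{2Y}\right)^{-1}d\nu(v)=1 .
\label{eq:mean}
\end{equation}
The left side is a mean of $X$ and $Y$ in the sense of Kubo and Ando~\cite{ka}. Every isolated causal band is thus a level curve of such a mean.

To return to physical variables, define
\begin{equation}
\gamma=\frac{\omega_1-\omega_0}{\omega_1+\omega_0},\qquad
D=(\omega+\omega_0)^2-k^2,\qquad
\sigma=\frac{\omega^2-k^2-\omega_0^2}{D},\qquad
s=\frac{2\omega_0k}{D}.
\label{eq:sigma}
\end{equation}
Direct substitution gives
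\begin{equation}
\frac1X=1-\frac{\sigma+s}{\gamma},\qquad
\frac1Y=1-\frac{\sigma-s}{\gamma},\qquad
\gamma-\sigma+vs=\frac{2\omega_0\,Q_v}{(\omega_1+\omega_0)D}.
\label{eq:dictionary}
\end{equation}
Equation~(\ref{eq:mean}) then takes either of the forms
\begin{equation}
\int\frac{d\nu(v)}{\gamma-\sigma+vs}=\frac1\gamma,
\qquad
\int\frac{\sigma-vs}{\gamma-\sigma+vs}\,d\nu(v)=0 .
\label{eq:compact}
\end{equation}
The second is Eq.~(\ref{eq:main}). The curve determines $f$, so it determines $\nu$ uniquely.

\subsection{Realization by wave equations}
\label{sec:realization}

Given $\nu$, let the field take values in $L^2(\nu)\otimes\mathbb C^2$, and let $\varphi$ be the constant unit vector $(1,0)$. Consider
\begin{equation}
i\partial_t\psi=(B-iA\,\mathbf n\cdot\nabla)\psi ,
\end{equation}
with
\begin{equation}
A=\begin{pmatrix}v&\sqrt{1-v^2}\\ \sqrt{1-v^2}&-v\end{pmatrix},\qquad
B=B_0-(\omega_1-\omega_0)|\varphi\rangle\langle\varphi|,\qquad
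B_0=\begin{pmatrix}\omega_1&0\\0&-\omega_0\end{pmatrix}.
\end{equation}
These operators are self-adjoint and $\|A\|=1$, so $\|e^{-it(B+kA)}\|\le e^{|t||\Imag k|}$. The function $C=\langle\varphi,e^{-it(B+kA)}\varphi\rangle$ therefore satisfies condition~1.

The spectrum of $B$ is contained in $\{-\omega_0,\omega_0,\omega_1\}$, and $\omega_0$ is a simple eigenvalue with eigenvector $\varphi$. For real $k$, the spectrum of $B+kA$ lies within $|k|$ of these values, and for small $k$ the simple eigenvalue varies continuously. Condition~2 follows, with $Z(0)=1$.

In $\mathcal D$ the matrix $B_0+kA-\omega$ has determinant $-Q_v\neq0$. The eigenvalue condition for the rank-one perturbation is therefore
\begin{equation}
1=(\omega_1-\omega_0)\big\langle\varphi,(B_0+kA-\omega)^{-1}\varphi\big\rangle
=(\omega_1-\omega_0)\int\frac{\omega+\omega_0+vk}{Q_v}\,d\nu(v).
\end{equation}
Since $(\omega_1-\omega_0)(\omega+\omega_0+vk)-Q_v=\omega^2-k^2-\omega_0^2-2\omega_0vk$, this is Eq.~(\ref{eq:main}). The proof of the main result is complete.

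\section{Nonrelativistic Limit and Klein--Gordon Rigidity}

\subsection{Mass--frequency inequality}

Let us expand Eq.~(\ref{eq:compact}) near $k=0$. On the band, $s=k/2\omega_0+O(k^2)$ and $\sigma=\Omega'(0)k/2\omega_0+O(k^2)$. The first order gives
\begin{equation}
\Omega'(0)=\int v\,d\nu(v).
\end{equation}
From here on we take the excitation to be at rest at $k=0$, so that $\nu$ has mean zero. Denote its variance by $\beta$.

Now $\sigma=-\epsilon k^2/4\omega_0^2+O(k^3)$, and the second order of Eq.~(\ref{eq:compact}) reads $\sigma+\beta s^2/\gamma=O(k^3)$. Hence $\epsilon=\beta/\gamma$, or
\begin{equation}
1-\frac{\hbar\omega_0}{mc^2}=\frac{\omega_1+\omega_0}{\omega_1-\omega_0}\int v^2\,d\nu(v).
\label{eq:variance}
\end{equation}
Because $\beta$ can take any value in $[0,1]$, the exact range of the inverse mass is
\begin{equation}
-\frac{2c^2}{\hbar(\omega_1-\omega_0)}\le\frac1m\le\frac{c^2}{\hbar\omega_0}.
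\label{eq:range}
\end{equation}
In particular, a positive inertial mass satisfies $mc^2\ge\hbar\omega_0$.

The equality $mc^2=\hbar\omega_0$ holds exactly when $\nu$ is concentrated at $v=0$. Equation~(\ref{eq:main}) then reduces to
\begin{equation}
\omega^2=\omega_0^2+c^2k^2
\label{eq:shell}
\end{equation}
throughout $\mathcal D$. This proves Eq.~(\ref{eq:headline}).

Suppose the conditions hold in every direction and $\Omega(\mathbf k)$ is twice differentiable at the origin. Then $\epsilon(\mathbf n)$ is a nonnegative quadratic form. If its trace vanishes, it vanishes identically. A single scalar equality therefore yields isotropy as well.

\subsection{Emergence of the full mass shell}

When $\epsilon=0$, the conclusion extends beyond the diamond: \emph{both sheets of the hyperbola~(\ref{eq:shell}) belong to the spectrum at all momenta.}

In this case $f(u)=2u/(u+1)$, so $e^{P}=\cosh q$. The variable $\xi=\tanh q$ ranges over the complex plane cut along the real half-lines $|\xi|\ge1$. In terms of it, the pole in Eq.~(\ref{eq:global}) lies at
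\begin{equation}
P=-\tfrac12\log(1-\xi^2),\qquad
\omega\pm k=\omega_0\,\frac{1\pm\gamma\xi}{1\mp\gamma\xi}.
\end{equation}
Real values $|\xi|<1$ describe the arc inside $\mathcal D$. Real values $|\xi|>1$ with $|\xi|\neq1/\gamma$ describe the remainder of both sheets, apart from three points.

Suppose the point labeled by such a value $\xi_0$ were outside the spectrum. Then $G^\pm$ would have a common holomorphic continuation to a complex ball $U$ around it. Let $\xi\to\xi_0$ through nonreal values at which $M_0\neq0$. Since $1-\xi_0^2<0$, we have $|\Imag P|\to\pi/2$.

At fixed $q$, join $P(q)$ to the nearer edge of $S$ by a vertical segment. Along it, $X$ and $Y$ change by a common phase that tends to zero, so its image eventually lies in $U$. The end of the segment near the edge lies in $W^+$ or $W^-$. By the identity theorem in $p$, the expression~(\ref{eq:global}) agrees along the whole segment with the continuation that is holomorphic in $U$. This contradicts its pole at $P(q)$. The three remaining points belong to the spectrum because it is closed.

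The negative-frequency sheet was not assumed in condition~2. Its presence is a consequence of $mc^2=\hbar\omega_0$.

\subsection{The field equation}

If $\epsilon=0$ in every direction, any wave packet built from the band inside $\mathcal D$ obeys
\begin{equation}
\left(\Box+\frac{\omega_0^2}{c^2}\right)\phi=0 .
\label{eq:kg}
\end{equation}
For linear systems, neither the projection on the band nor the restriction on momenta is needed.

Let $i\partial_t\psi=(B-i\sum_jA_j\partial_j)\psi$, where $B$ and $A_j$ are bounded self-adjoint operators and $A=\sum_jn_jA_j$ has norm at most one for every $\mathbf n$. Suppose the only spectrum of $B$ in $(-\omega_0,\omega_1)$ is an eigenvalue $\omega_0$ of finite multiplicity. Suppose also that it continues into a single, possibly degenerate, band with $\Omega'(0)=0$.

For a unit eigenvector $\varphi$, first-order perturbation theory shows that $A\varphi$ is orthogonal to the eigenspace. The second order gives the $k\cdot p$ formula of band theory~\cite{kane},
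\begin{equation}
\Omega''(0)=2\big\langle A\varphi,(\omega_0-B)^{-1}A\varphi\big\rangle
\le\frac{\|A\varphi\|^2}{\omega_0}\le\frac1{\omega_0}.
\end{equation}
Equality requires $BA\varphi=-\omega_0A\varphi$ and $\|A\varphi\|=1$. Since $1-A^2\ge0$, the latter implies $A^2\varphi=\varphi$. Therefore
\begin{equation}
(B+kA)^2\varphi=(\omega_0^2+k^2)\,\varphi
\end{equation}
for all $k$ and $\mathbf n$. The component $\phi=\langle\varphi,\psi\rangle$ of \emph{every} solution then satisfies Eq.~(\ref{eq:kg}).

If the eigenspace has half the dimension of the internal space, the vectors $\varphi$ and $A\varphi$ span that space. The same relations then give $A^2=1$, $AB+BA=0$ and $B^2=\omega_0^2$, so the system is the Dirac equation.

\subsection{Physical interpretation}

Along a trajectory moving with the group velocity $v_g=\Omega'(k)$, the phase changes at the rate $d\Phi/dt=-(\Omega-k\Omega')$. For a finite positive mass this becomes
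\begin{equation}
\frac{d\Phi}{dt}=-\omega_0\left[1-\frac{v_g^2}{2c^2(1-\epsilon)}+O(v_g^3)\right].
\end{equation}
Since $\epsilon\ge0$, a slowly moving internal clock is retarded by at least the relativistic amount. The postulate $d\Phi=-\omega_0\,d\tau$ of Ref.~\cite{puddu} corresponds, at this order, to $\epsilon=0$. It therefore needs to be imposed only to second order in the velocity. Under conditions 1 and 2, its exact form and the Klein--Gordon law both follow.

\section{Free Wave Propagation}

\subsection{Optimal bounds on the dispersion law}

A measured defect is never exactly zero, so we next determine how far the band can move from the hyperbola at given $\epsilon$. With $\beta=\gamma\epsilon$ and $b=(1-\beta)(\omega_1+\omega_0)$, every point of the band inside $\mathcal D$ satisfies
\begin{equation}
\frac{2\epsilon\,\omega_0(\omega_1-\omega_0)\,k^2}{Q_0(\Omega,k)+b|k|}
\;\le\;\omega_0^2+k^2-\Omega^2\;\le\;
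\frac{2\epsilon\,\omega_0(\omega_1-\omega_0)\,k^2}{Q_0(\Omega,k)-b|k|},
\label{eq:bounds}
\end{equation}
and both bounds are attained.

The derivation uses the Markov--Krein interpolation argument~\cite{ks}. Take $k>0$, since the other case follows by reversing $k$ and $v$. Put $r=\gamma-\sigma$, so that $r>s>0$, and let $g(v)=1/(r+vs)$. Let $L$ be the quadratic polynomial that agrees with $g$ at $v_1$ and is tangent to it at $v_2$. Then
\begin{equation}
g(v)-L(v)=-\frac{s^3(v-v_1)(v-v_2)^2}{(r+vs)(r+v_1s)(r+v_2s)^2}.
\end{equation}
On $[-1,1]$ this difference is nonpositive for $(v_1,v_2)=(-1,\beta)$ and nonnegative for $(v_1,v_2)=(1,-\beta)$.

In each case, the measure with weights $\beta/(1+\beta)$ at $v_1$ and $1/(1+\beta)$ at $v_2$ has the same mean and variance as $\nu$. Hence $\int L\,d\nu$ equals the average of $g$ over that two-point measure. Since $\int g\,d\nu=1/\gamma$ by Eq.~(\ref{eq:compact}),
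\begin{equation}
\frac{r+(1-\beta)s}{(r+s)(r-\beta s)}\le\frac1\gamma\le\frac{r-(1-\beta)s}{(r-s)(r+\beta s)}.
\end{equation}
Using $r-\gamma=-\sigma$, this rearranges to
\begin{equation}
\frac{\beta s^2}{r+(1-\beta)s}\le-\sigma\le\frac{\beta s^2}{r-(1-\beta)s}.
\end{equation}
Equations~(\ref{eq:sigma}) and~(\ref{eq:dictionary}) convert this into Eq.~(\ref{eq:bounds}). The two-point measures give equality, and Sec.~\ref{sec:realization} realizes them by causal wave equations with at most four components.

\subsection{Consequences for wave packets}

For $\epsilon>0$, the lower bound in Eq.~(\ref{eq:bounds}) is strictly positive at every $k\neq0$. The Klein--Gordon band therefore lies above every other admissible band with the same rest frequency. A band that meets it at one nonzero momentum in $\mathcal D$ coincides with it.

The upper bound shows that the rigidity is stable. Its denominator is at least $(\omega_1-\Omega-|k|)(\Omega+\omega_0-|k|)$. For example, wherever $\Omega\ge|k|$ and $\Omega+|k|\le(\omega_0+\omega_1)/2$,
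\begin{equation}
\omega_0^2+(1-4\epsilon)\,k^2\le\Omega(k)^2\le\omega_0^2+k^2 .
\end{equation}
When $\epsilon$ is small and $\omega_1\gg\omega_0$, a nonrelativistic measurement thus controls the dispersion of highly relativistic packets.

The main result also identifies the band with a simple eigenvalue of $B+kA$, where $\|A\|=1$. Analytic perturbation theory~\cite{kato} then shows that the Taylor series of $\Omega$ converges at least for $|k|<\min\{\omega_0,(\omega_1-\omega_0)/2\}$. This holds even when the original field is interacting.

\section{Propagation on a Lattice}

\subsection{Exponential tails}

On a lattice the response does not vanish outside a cone. For short-range interactions it obeys a Lieb--Robinson bound~\cite{lr},
\begin{equation}
|C(t,\mathbf x)|\le\text{const}\;\min\big\{1,\ e^{-\mu(|\mathbf x|-c|t|)}\big\},
\label{eq:lr}
\end{equation}
which is known to limit the group velocity of quasiparticles~\cite{bdn}. Summing separately over $|\mathbf x|\le|t|$ and $|\mathbf x|>|t|$ gives Eq.~(\ref{eq:causal}), but only for $|\Imag k|<\mu$. The tubes are truncated accordingly (see also Ref.~\cite{delacretaz}). We keep condition~2 and $\Omega'(0)=0$.

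The odd function $\theta(z)=\tanh(\pi z/4\mu)$ maps the strip $|\Imag z|<2\mu$ conformally onto the plane cut along the real half-lines $|\theta|\ge1$. It preserves the sign of the imaginary part. Define
\begin{equation}
\tilde\omega\pm\tilde k=\theta(\omega\pm k),\qquad \tilde\omega_j=\theta(\omega_j)\quad(j=0,1),
\end{equation}
and construct $(p,q)$ from these variables as in Eq.~(\ref{eq:pq}).

On $W^+$, both $\Imag(\omega+k)$ and $\Imag(\omega-k)$ lie in $(0,2\mu)$. This implies $|\Imag k|<\mu$, so $W^+$ is mapped into the truncated tube. The same holds for $W^-$. For $q$ in a compact subset of $S$, the variables $\tilde\omega\pm\tilde k$ remain in a compact subset of the cut plane. There $|\Imag z|\ge\text{const}\,|\Imag\theta(z)|$, so Eq.~(\ref{eq:growth}) is preserved. For small real $q$, the arcs still satisfy $|k|\le\text{const}\,|q|$.

These are the only properties of the coordinates needed in Sec.~\ref{sec:continuation}. The band therefore satisfies Eqs.~(\ref{eq:main}) and~(\ref{eq:bounds}) in the variables $\tilde\omega,\tilde k,\tilde\omega_0,\tilde\omega_1$, with the defect computed in those variables.

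\subsection{Bound on the effective mass}

In particular, $\theta(\Omega+k)\,\theta(\Omega-k)\le\theta(\omega_0)^2$ inside $\mathcal D$. The addition formulas turn this into
\begin{equation}
\cosh\frac{\pi\Omega(k)}{2\mu c}\le\cosh\frac{\pi\omega_0}{2\mu c}\,\cosh\frac{\pi k}{2\mu}.
\end{equation}
Comparing the terms of order $k^2$ gives
\begin{equation}
\frac{\hbar\omega_0}{mc^2}\le\zeta\coth\zeta,\qquad \zeta=\frac{\pi\omega_0}{2\mu c}.
\label{eq:lattice}
\end{equation}
The gap and the two Lieb--Robinson constants thus bound a positive quasiparticle mass from below, with no further reference to the Hamiltonian. When the Compton length $c/\omega_0$ is large compared with $1/\mu$, the right side is $1+\zeta^2/3+O(\zeta^4)$, and the continuum inequality is recovered. We do not claim that a lattice Hamiltonian attains Eq.~(\ref{eq:lattice}).

\section{Discussion}

\subsection{Role of the assumptions}

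Neither condition can be dropped. Without a finite signal speed, the law $\omega_0+k^2/2m$ is allowed for any $m$. Without the empty interval, the causal band $V+\sqrt{M^2+k^2}$ with $V,M>0$ has rest frequency $V+M$ larger than its inertial mass $M$. Its partner at $V-M$ is what violates condition~2. The speed $c$ should be the best available bound, since a Klein--Gordon field with limiting speed $c'<c$ has $\epsilon=1-c'^2/c^2$.

The classification is complete along each line through $\mathbf k=0$ and inside $\mathcal D$. It does not determine which measures can occur together in different directions. It also excludes damped excitations, bands that split at $k=0$, and particles that are not isolated because they couple to massless quanta. Finally, the rigidity concerns the mass shell, and makes no assertion about the Lorentz invariance of scattering amplitudes.

\subsection{Relation to earlier formulations}

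Compared with Ref.~\cite{puddu}, the assumption of a minimal, linear, Lorentz-invariant differential equation has been replaced by conditions 1 and 2. The Lorentz-invariant form of the dispersion law is now a conclusion.

The closest rigorous results are those of Refs.~\cite{bb,be}, which belong to the tradition of the Jost--Lehmann--Dyson representation~\cite{jld} and from which our use of complex geometry derives. They cover thresholds and higher shells as well, but they require the spectrum to lie in the light cone at all momenta. Here the spectral input is confined to an arbitrarily narrow range of momenta, and the non-invariant dispersion laws are classified together with the invariant one.

For gapless modes, the absence of higher-order corrections at luminal sound speed was shown in Ref.~\cite{heller}, and the approach to that limit was quantified in Ref.~\cite{cmm}. The latter also bounds the coefficients of $\omega^2(k)$, including for gapped modes, through necessary conditions obtained at tree level in units of a convergence radius. Reference~\cite{ps} characterizes all real branches that are causal on a given disk. Its bounds are independent of $\omega_0$, and its nontrivial extremal branches violate causality outside the disk.

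Causality on some disk cannot by itself give Eq.~(\ref{eq:headline}). Indeed, $\omega_0+k^2/2m$ satisfies $|\Imag\omega|\le|\Imag k|$ for $|k|<m$, whatever the value of $\omega_0$. The additional information here comes from the gap. It allows us to prove that the pole continues, and that it stays on the physical sheet. The resulting bounds involve only real spectral data and are attained by globally causal systems.

Related operator methods have been used by Gavassino for relaxation spectra, including convergence estimates and a causal diamond~\cite{gavassino}, and by Serantes for polynomial spectral curves~\cite{serantes}. Operator realizations of two-variable functions with positive imaginary part are developed in Ref.~\cite{amy}. In the present derivation no operator model, polynomial equation or positivity is assumed. The positive measure $\nu$ arises from the location of the pole alone.

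\section{Conclusions}

We have determined the dispersion laws compatible with a finite signal speed and an isolated intrinsic frequency. They are the curves~(\ref{eq:main}), labeled by a probability measure whose variance fixes the difference between $\hbar\omega_0/mc^2$ and unity.

A positive inertial mass is consequently at least $\hbar\omega_0/c^2$, and the Klein--Gordon law is the only one that reaches this value. Near equality, Eq.~(\ref{eq:bounds}) gives the exact extent of the allowed deviations.

Natural next problems are the compatibility of the measures in different directions and the extension to several bands meeting at $k=0$, which would include spin splitting and Goldstone modes.

\end{document}
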